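\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Strictly positive definite expansions\\ related to compact Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

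\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)$ be a compact Gelfand pair and $L$ a locally compact group. Berg, Peron and Porcu showed that the continuous positive definite functions on $G\times L$, bi-invariant under $K$, are the series $\sum_\f B(\f)(u)\f(x)$ in spherical functions with positive definite coefficients $B(\f)$. We determine which of these series are \emph{strictly} positive definite on $G/K\times L$, for every Gelfand pair of compact Lie groups, connected or not. The criterion involves the normalizer $N$ of the identity component of $K$ and a family of negligible sets of spherical functions. It is a condition on supports alone when $N/K$ is finite and when $L$ is trivial.

The result is made explicit for all symmetric spaces of compact type, including Grassmannians and compact semisimple groups. The known criteria for spheres, projective spaces, complex spheres and tori are special cases. We also extend the expansion theorem itself to non-compact Gelfand pairs, with no integrability assumption.
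\end{abstract}

\section{Introduction}

Schoenberg \cite{S} described the isotropic positive definite kernels on spheres by expansions in ultraspherical polynomials. Motivated by space-time statistics, Berg and Porcu \cite{BP} added a second variable from a locally compact group, and Berg, Peron and Porcu \cite{BPP} replaced the sphere by the homogeneous space of any compact Gelfand pair.

Let $(G,K)$ be such a pair, with set of spherical functions $Z$, and let $L$ be a locally compact group. We write $\PP(L)$ for the continuous positive definite functions on $L$, and $\PP_K^\sharp(G,L)$ for the functions in $\PP(G\times L)$ that are bi-invariant under $K$ in the first variable.

\begin{thm}\label{thm:BPP}{\rm (Theorem 3.3 in \cite{BPP})}
The class $\PP_K^\sharp(G,L)$ consists of the sums
\begin{equation}\label{eq:exp}
f(x,u)=\sum_{\f\in Z}B(\f)(u)\f(x),\qquad B(\f)\in\PP(L),\quad \sum_{\f\in Z}B(\f)(e_L)<\infty.
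\end{equation}
The series converges uniformly, and $f$ determines its coefficients.
\end{thm}

For interpolation and kriging one needs covariance matrices that are invertible. We call $f\in\PP_K^\sharp(G,L)$ \emph{strictly positive definite}, and write $f\in\SP_K^\sharp(G,L)$, if
$$
\sum_{j,k=1}^n \overline{c_j}c_k\,f(x_j^{-1}x_k,u_j^{-1}u_k)>0
$$
for all distinct points $(x_jK,u_j)$ of $G/K\times L$ and all $c\in\C^n\setminus\{0\}$. Theorem~\ref{thm:BPP} does not say when this happens, and the question has been treated one space at a time.

For trivial $L$ the answer is known for spheres of dimension at least two (Chen, Menegatto and Sun \cite{CMS}), the circle \cite{MOP}, projective spaces (Barbosa and Menegatto \cite{BM}), complex spheres \cite{GM2}, various products of these \cite{BM2,CMP,GMP}, and compact abelian Lie groups (Emonds and F\"uhr \cite{EF}). For general $L$, Guella and Menegatto \cite{GM} settled the spheres of dimension at least two; see also \cite[Section 4]{BGM}. Guella \cite{Gu} showed that the principle behind their answer fails for matrix valued kernels on complex spheres. On general compact homogeneous spaces, Said et al.\ \cite{SDSM} characterize universality, a much stronger property that requires all coefficients to be positive. We know of no earlier general criterion for strict positive definiteness on irreducible symmetric spaces of higher rank.

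The purpose of this paper is to give a criterion for all Gelfand pairs of compact Lie groups. Let $K^0$ be the identity component of $K$, and let $N$ be the normalizer of $K^0$ in $G$. We shall see that $N/K$ is a finite union of tori. Let $\HH$ be the family of closed connected subgroups $H$ of $G$ that contain $K^0$ properly. For $H\in\HH$ and an irreducible representation $\tau$ of $H$ with character $\chi_\tau$, put
$$
Z(H,\tau)=\Big\{\f\in Z \Bigm| \int_H\f\,\overline{\chi_\tau}\,d\omega_H\ne0\Big\},
$$
where $\omega_H$ is normalized Haar measure. We call a subset of $Z$ \emph{thin} if it is covered by finitely many sets $Z(H,\tau)$. For an irreducible symmetric space of compact type, thin means finite.

\begin{thm}\label{thm:M}
Let $(G,K)$ be a Gelfand pair of compact Lie groups and let $L$ be a locally compact group. A function $f$ belongs to $\SP_K^\sharp(G,L)$ if and only if it has an expansion \eqref{eq:exp} for which the set
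\begin{equation}\label{eq:set}
\Big\{\f\in Z\Bigm|\sum_{j,k}\overline{c_j}c_k\,\f(x_j^{-1}x_k)B(\f)(u_j^{-1}u_k)>0\Big\}
\end{equation}
is not thin whenever the $(x_jK,u_j)$ are distinct points of $N/K\times L$ and $c\neq0$.

{\rm(a)} If $N/K$ is finite, this means that
$$
\Big\{\f\in Z\Bigm|\f|_N=\psi,\ \sum_{j,k}\overline{c_j}c_kB(\f)(u_j^{-1}u_k)>0\Big\}
$$
is not thin for any spherical function $\psi$ of $(N,K)$, any distinct $u_j\in L$ and any $c\ne0$.

{\rm(b)} If $L$ is trivial, it means that $\{\f\in Z\mid\f|_F=\psi,\ B(\f)>0\}$ is not thin for any subgroup $F$ containing $K$ with finite index and any spherical function $\psi$ of $(F,K)$.
\end{thm}

The proof uses neither a classification nor formulas for the spherical functions. It adapts three known tools: Ragozin's argument \cite{R} for the absolute continuity of convolution powers, the Poisson commutativity of invariants of a Gelfand pair \cite{GS,V}, and the finiteness theorem for unit equations \cite{ESS}. Theorems of Skolem--Mahler--Lech type, to which the last belongs, were brought into this subject by Pinkus \cite{P} and used for tori in \cite{EF,GMP}.

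Section 2 contains the harmonic analysis that we need. In Section 3 we restate Theorem~\ref{thm:M} in three parts and add that the finiteness of $N/K$ is exactly the condition under which the principle of Guella and Menegatto holds. The proofs are in Section 4. Section 5 treats symmetric spaces, and Section 6 treats spheres and unitary groups. Section 7 contains two extensions, one of which removes the compactness of $G$ from Theorem~\ref{thm:BPP}.

\section{Harmonic analysis on compact Gelfand pairs}

Until Section 7, $G$ is a compact Lie group and $(G,K)$ is a Gelfand pair. For the standard facts below we refer to \cite{vD,W}.

The Gelfand property says that the $K$-bi-invariant measures on $G$ commute under convolution, or equivalently that $L^2(G/K)$ is multiplicity free. The set $Z$ is countable, and each $\f\in Z$ has the form
$$
\f(x)=\ip{\pi_\f(x)v_\f}{v_\f},
$$
where $\pi_\f$ is an irreducible unitary representation on a space $V_\f$ and the unit vector $v_\f$ spans the $K$-fixed vectors. The functions $x\mapsto\ip{\pi_\f(x)v_\f}{w}$ span a dense subspace of $C^\infty(G/K)$.

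For a set $Y$, let $\M(Y)$ be the space of finitely supported complex measures on $Y$. For $\mu=\sum c_j\delta_{x_jK}\in\M(G/K)$ put
$$
\widehat\mu(\f)=\sum_j c_j\pi_\f(x_j)v_\f .
$$
By density, $\widehat\mu$ vanishes identically only if $\mu=0$.

If $F$ is a closed subgroup containing $K$, then $(F,K)$ is a Gelfand pair, whose set of spherical functions we denote by $Z_F$. For $\f\in Z$ the restriction $\psi=\f|_F$ satisfies the functional equation of spherical functions, so it lies in $Z_F$. The span of $\pi_\f(F)v_\f$ can then be identified with $V_\psi$, with $v_\f$ corresponding to $v_\psi$. In particular,
$$
W_\f:=\operatorname{span}\pi_\f(N)v_\f
$$
is irreducible under $N$. The group $K^0$ acts trivially on it.

If $F/K$ is finite, then $F^0=K^0$, so $F\subset N$. For $\psi\in Z_F$ put $\mu_\psi=\sum_{xK\in F/K}\overline{\psi(x)}\,\delta_{xK}$. The vector $\widehat{\mu_\psi}(\f)$ is $K$-fixed, so it equals $[F:K]\big(\int_F\f\overline\psi\,d\omega_F\big)v_\f$. By orthogonality of spherical functions,
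\begin{equation}\label{eq:mupsi}
\widehat{\mu_\psi}(\f)\ne0\iff\f|_F=\psi .
\end{equation}

The next result is essentially known, cf.\ \cite{V}. Since our groups may be disconnected, we include a proof by the familiar device of multiplying highest weight vectors.

\begin{prop}\label{prop:conn}
$(G^0,K^0)$ is a Gelfand pair.
\end{prop}

\begin{proof}
Put $K_1=K\cap G^0$. By Frobenius reciprocity, an irreducible representation of $G^0$ occurs at most $[G:G^0]$ times in $L^2(G/K)$, and hence in its subspace $L^2(G^0/K_1)$.

Highest weight vectors for the left regular action of $G^0$ are real analytic functions on a connected manifold. A product of such functions is therefore non-zero, and it is again a highest weight vector. If $h_1,h_2$ were linearly independent highest weight vectors of the same weight on $G^0/K_1$, then so would be the $n+1$ functions $h_1^jh_2^{n-j}$, because a binary form splits into linear factors. For large $n$ this contradicts the bound above. So $L^2(G^0/K_1)$ is multiplicity free.

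Now let $h_1,h_2$ be highest weight vectors of the same weight on $G^0/K^0$, and put $h^\flat(x)=\prod_{k\in K_1/K^0}h(xk)$. Choose $x$ with $h_2^\flat(x)\neq0$ and let $z=h_1(x)/h_2(x)$. By the first part, the function $(h_1-zh_2)^\flat$ on $G^0/K_1$ is a multiple of $h_2^\flat$. It vanishes at $x$, so it is zero, and $h_1=zh_2$.
\end{proof}

\begin{cor}\label{cor:torus}
The group $(N\cap G^0)/K^0$ is abelian, so $T:=N^0/K^0$ is a torus. Moreover, $N^0$ normalizes every $H\in\HH$.
\end{cor}

\begin{proof}
The measures $\delta_c*\omega_{K^0}$, $c\in N\cap G^0$, and $\omega_H$ on $G^0$ are bi-invariant under $K^0$, so they commute. Comparing supports gives $cc'K^0=c'cK^0$ and $cH=Hc$.
\end{proof}

The weights of $T$ in the irreducible space $W_\f$ form a single orbit under $N$. Since $W_\f$ is spanned by the translates of one weight vector, $\dim W_\f\le[N:N^0]$.

For $H\in\HH$ and $\tau\in\widehat H$, let $P_{H,\tau}$ be the projection of $V_\f$ onto its $\tau$-isotypic subspace. Then $\f\in Z(H,\tau)$ if and only if $P_{H,\tau}v_\f\ne0$. The group $N$ acts by conjugation on the pairs $(H,\tau)$. The connected group $N^0$ fixes $H$ and hence fixes the class of $\tau$. Thus all orbits are finite, and every finite list of pairs is contained in a finite $N$-invariant list.

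\begin{lemma}\label{lem:dich}
Let $(H_i,\tau_i)$, $i=1,\dots,m$, be an $N$-invariant list. Put $\Theta=\bigcup_iZ(H_i,\tau_i)$ and $U_\f=\sum_iP_{H_i,\tau_i}V_\f$. Then $W_\f\subset U_\f$ for $\f\in\Theta$, and $W_\f\perp U_\f$ for $\f\notin\Theta$. Consequently, for any pair $(H,\tau)$ the set
$$
\Theta(H,\tau):=\{\f\in Z\mid P_{H,\tau}W_\f\ne0\}
$$
is thin.
\end{lemma}

\begin{proof}
The space $U_\f$ is invariant under $N\supset K$. The projection of $v_\f$ onto it is therefore $K$-fixed, so it equals $v_\f$ or $0$. It equals $0$ exactly when $\f\notin\Theta$. Now apply the elements of $N$ to $v_\f$. For the last assertion, take the orbit of $(H,\tau)$ as the list.
\end{proof}

\section{Main Results}

Let $f\in\PP_K^\sharp(G,L)$ have the expansion \eqref{eq:exp}. For each $\f$ choose a Hilbert space $\mathcal K_\f$ and a map $\beta_\f:L\to\mathcal K_\f$ with $B(\f)(u^{-1}w)=\ip{\beta_\f(w)}{\beta_\f(u)}$.

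\begin{defn}
For $\mu=\sum c_j\delta_{(x_jK,u_j)}\in\M(G/K\times L)$ put
$$
\widehat\mu_f(\f)=\sum_jc_j\,\pi_\f(x_j)v_\f\otimes\beta_\f(u_j),\qquad
S_f(\mu)=\{\f\in Z\mid\widehat\mu_f(\f)\ne0\}.
$$
For $\sigma=\sum c_j\delta_{u_j}\in\M(L)$ put
$$
B(\f)[\sigma]=\Big\|\sum_jc_j\beta_\f(u_j)\Big\|^2,\qquad f_\sigma=\sum_{\f\in Z}B(\f)[\sigma]\,\f .
$$
\end{defn}

The sum in \eqref{eq:set} equals $\|\widehat\mu_f(\f)\|^2$, so the set \eqref{eq:set} is $S_f(\mu)$. Summing over $\f$, we see that $f$ is strictly positive definite if and only if $S_f(\mu)\ne\emptyset$ for all $\mu\neq0$. Note also that $f_\sigma(x)=\sum\overline{c_j}c_kf(x,u_j^{-1}u_k)$.

The first theorem replaces the space $G/K$ by the much smaller space $N/K$.

\begin{thm}\label{thm:A}
A function $f\in\PP_K^\sharp(G,L)$ is strictly positive definite if and only if $S_f(\mu)$ is not thin for every non-zero $\mu\in\M(N/K\times L)$.
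\end{thm}

Since a union of two thin sets is thin, it follows that the coefficients on a thin set can be changed at will within $\PP_K^\sharp(G,L)$ without affecting strictness.

\begin{thm}\label{thm:B}
If $N/K$ is finite, the following are equivalent for $f\in\PP_K^\sharp(G,L)$.
\begin{enumerate}
\item[{\rm(i)}] $f$ is strictly positive definite.
\item[{\rm(ii)}] $f_\sigma$ is strictly positive definite on $G/K$ for every non-zero $\sigma\in\M(L)$.
\item[{\rm(iii)}] For every $\psi\in Z_N$ and every non-zero $\sigma\in\M(L)$, the set of $\f\in Z$ with $\f|_N=\psi$ and $B(\f)[\sigma]>0$ is not thin.
\end{enumerate}
If $N/K$ is infinite, there is an $f\in\PP_K^\sharp(G,\Z)$ that satisfies {\rm(ii)} but not {\rm(i)}.
\end{thm}

\begin{thm}\label{thm:C}
Let $f=\sum_{\f\in Z}b(\f)\f$, where the $b(\f)\ge0$ are summable. Then $f$ is strictly positive definite on $G/K$ if and only if the set
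$$
\{\f\in Z\mid\f|_F=\psi,\ b(\f)>0\}
$$
is not thin for every subgroup $F\supset K$ with $F/K$ finite and every $\psi\in Z_F$.
\end{thm}

Together with Theorem~\ref{thm:BPP}, these three theorems give Theorem~\ref{thm:M}.

\begin{rem}{\rm
When $N/K$ is infinite and $L$ is arbitrary, our criterion still involves measures on $N/K\times L$. The last part of Theorem~\ref{thm:B} shows that testing one measure on $L$ at a time is not enough.

The restriction to Lie groups is also needed, as was observed for abelian groups in \cite{EF}. The $p$-adic integers have no non-trivial finite or connected subgroups, so the constant function $1$ would satisfy the condition of Theorem~\ref{thm:C}.
}\end{rem}

\section{Proofs}

The first lemma says that outside a thin set, $W_\f$ is almost orthogonal to a given translate of itself. The smoothing step follows Ragozin \cite{R}.

\begin{lemma}\label{lem:decay}
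For $x\in G\setminus N$ and $\varepsilon>0$ there is a thin set $\Theta$ such that
$$
|\ip{\pi_\f(x)w}{w'}|\le\varepsilon\|w\|\,\|w'\|,\qquad \f\notin\Theta,\quad w,w'\in W_\f.
$$
\end{lemma}

\begin{proof}
Put $K'=xK^0x^{-1}\neq K^0$. Let $\h$ be the Lie algebra generated by the Lie algebras $\kk,\kk'$ of $K^0,K'$, and let $H$ be the corresponding connected subgroup. As a subalgebra of a compact Lie algebra, $\h$ has a compact semisimple derived algebra. By Weyl's theorem the corresponding normal subgroup $H'$ of $H$ is compact. The abelian group $H/H'$ is generated by the images of $K^0$ and $K'$, so $H=K^0K'H'$ is compact. Hence $H\in\HH$.

Consider the product maps $\Phi_m:(K^0\times K')^m\to H$. Let $r$ be the largest rank of any of them at any point, attained by $\Phi_m$, say. A small neighbourhood of that point is mapped onto an $r$-dimensional submanifold $Y$. Since $\Phi_{m+1}$ has rank at most $r$, the left invariant vector fields from $\kk$ and $\kk'$ are tangent to $Y$. So are their iterated brackets, whence $r=\dim H$. The map $\Phi_m$ is real analytic on a connected manifold, so it is a submersion outside a null set. The image of Haar measure under $\Phi_m$ therefore has a density $g\in L^1(H)$.

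Let $P,P'$ be the projections onto the $K^0$-fixed and $K'$-fixed vectors of $V_\f$. Then $(PP')^m=\pi_\f(g)$. Choose a finite sum $g_0$ of matrix coefficients of $H$ with $\|g-g_0\|_1\le\varepsilon^{2m}$. There is a finite set $A\subset\widehat H$, independent of $\f$, such that $\pi_\f(g_0)$ annihilates all isotypic subspaces of type outside $A$. Put $\Theta=\bigcup_{\tau\in A}\Theta(H,\tau)$, which is thin by Lemma~\ref{lem:dich}.

Let $\f\notin\Theta$ and let $w'\in W_\f$ be a unit vector. Then $Pw'=w'$ and $\pi_\f(g_0)w'=0$. Jensen's inequality for the positive operator $PP'P$ gives
$$
\|P'w'\|^{2m}=\ip{PP'Pw'}{w'}^m\le\ip{(PP'P)^mw'}{w'}=\ip{\pi_\f(g-g_0)w'}{w'}\le\varepsilon^{2m}.
$$
The lemma follows, because $\pi_\f(x)w$ is fixed by $K'$ for $w\in W_\f$.
\end{proof}

The second lemma will let us annihilate several sets $Z(H_i,\tau_i)$ at once. The identity \eqref{eq:poisson} in its proof is well known \cite{GS,V}.

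\begin{lemma}\label{lem:comm}
Let $H_1,\dots,H_m\in\HH$ have Lie algebras $\h_1,\dots,\h_m$. Then there are pairwise commuting elements $X_i\in\h_i\setminus\kk$.
\end{lemma}

\begin{proof}
Fix an $\Ad(G)$-invariant inner product on the Lie algebra $\g$ of $G$ and put $\p=\kk^\perp$. Let $I$ be the algebra of real $\Ad(K)$-invariant polynomials on $\p$. By the inner product we regard $I$ as a subalgebra of the symmetric algebra of $\g$. We first show that
\begin{equation}\label{eq:poisson}
\ip{\xi}{[\nabla p(\xi),\nabla q(\xi)]}=0,\qquad p,q\in I,\ \xi\in\p.
\end{equation}
We may take $p,q$ homogeneous of degrees $a,b\ge1$. Their symmetrizations $D_p,D_q$ in the enveloping algebra are $\Ad(K)$-invariant, so they act on each $v_\f$ by scalars. Hence $[D_p,D_q]$, as a left invariant differential operator, annihilates all functions $\ip{\pi_\f(\cdot)v_\f}{w}$, and therefore all of $C^\infty(G/K)$. Its order is at most $n=a+b-1$, and its symbol of order $n$ is the Poisson bracket on the left of \eqref{eq:poisson}. Applying it at $e_G$ to $g^n$, where $g\in C^\infty(G/K)$ vanishes at $e_G$ and has gradient $\xi$ there, gives \eqref{eq:poisson}.

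The algebra $I$ is finitely generated and separates the $K$-orbits. Let $\Psi$ be the polynomial map on $\p$ formed by a set of generators. Choose $\xi\in\p$ such that
\begin{itemize}
\item $d\Psi(\xi)$ has maximal rank;
\item the centralizer $\g_\xi$ has minimal dimension among elements of $\p$;
\item $\xi$ is orthogonal to none of the $\h_i$.
\end{itemize}
Each condition defines a non-empty Zariski open subset of $\p$, so this is possible.

The fibre of $\Psi$ through $\xi$ is the orbit $\Ad(K)\xi$, so the constant rank theorem gives $\ker d\Psi(\xi)=[\kk,\xi]$. Thus the gradients $\nabla p(\xi)$, $p\in I$, span the orthogonal complement $E$ of $[\kk,\xi]$ in $\p$. For $Y\in E$, the vector $[\xi,Y]$ is orthogonal to $E$ by \eqref{eq:poisson}, and to $\kk$ by the definition of $E$. Hence $[\xi,Y]\in[\kk,\xi]$, and we obtain $E\subset\g_\xi+\kk$.

Next let $X,X'\in\g_\xi$ and $\eta\in\p$. The map $\operatorname{ad}(\xi+s\eta)$ has constant rank for small $s$, so there is a smooth curve $X(s)$ in its kernel with $X(0)=X$. Differentiation gives $[\eta,X]=-[\xi,\dot X(0)]$, and therefore
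$$
\ip{\eta}{[X,X']}=\ip{[\eta,X]}{X'}=\ip{\dot X(0)}{[\xi,X']}=0 .
$$
Thus $[\g_\xi,\g_\xi]\subset\kk$. The compact Lie algebra $\g_\xi$ is the sum of its centre $\mathfrak a$ and its derived algebra, so $E\subset\mathfrak a+\kk$.

Finally, let $Y_i$ be the orthogonal projection of $\xi$ onto $\h_i$. It is a non-zero element of $\p$. For $\kappa\in\kk$ we have $[Y_i,\kappa]\in\h_i$, so
$$
\ip{Y_i}{[\kappa,\xi]}=\ip{[Y_i,\kappa]}{\xi}=\ip{[Y_i,\kappa]}{Y_i}=0 .
$$
Hence $Y_i\in E$, and we can take $X_i\in\mathfrak a$ with $X_i-Y_i\in\kk$.
\end{proof}

{\it Proof of Theorem~\ref{thm:A}.} The group $G$, and hence its algebraic group algebra $\C[G]$, acts on $\M(G/K\times L)$ through the first variable. For $\alpha\in\C[G]$ we have
\begin{equation}\label{eq:equiv}
\widehat{(\alpha\mu)}_f(\f)=(\pi_\f(\alpha)\otimes 1)\,\widehat\mu_f(\f).
\end{equation}
If $\mu\in\M(N/K\times L)$, then $\widehat\mu_f(\f)\in W_\f\otimes\mathcal K_\f$.

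Suppose first that $f$ is not strictly positive definite, so that $S_f(\mu)=\emptyset$ for some $\mu\ne0$. Write $\mu=\sum_{i=1}^nx_i\mu_i$, where the cosets $x_iN$ are distinct and $0\ne\mu_i\in\M(N/K\times L)$. Apply Lemma~\ref{lem:decay} with $\varepsilon=1/n$ to each $x_j^{-1}x_i$, $i\ne j$. We obtain a thin set $\Theta$ such that
$$
\Big\|\sum_i\pi_\f(x_i)w_i\Big\|^2\ge\frac1n\sum_i\|w_i\|^2,\qquad\f\notin\Theta,\ w_i\in W_\f .
$$
For $\f\notin\Theta$ the subspaces $\pi_\f(x_i)W_\f$ are thus linearly independent, and so are their tensor products with $\mathcal K_\f$. Now $\widehat\mu_f(\f)=0$ and \eqref{eq:equiv} force $\widehat{(\mu_1)}_f(\f)=0$. Hence $S_f(\mu_1)\subset\Theta$ is thin.

Conversely, suppose that $0\neq\mu\in\M(N/K\times L)$ and
$$
S_f(\mu)\subset\Theta=\bigcup_{i=1}^mZ(H_i,\tau_i).
$$
We may assume that the list is $N$-invariant. Take $X_i$ from Lemma~\ref{lem:comm}. The group $\{s\in\R\mid\exp(sX_i)\in K^0\}$ is a proper closed subgroup of $\R$, hence countable. Choosing $s_i$ outside its rational span, we get commuting elements $t_i=\exp(s_iX_i)\in H_i$, none of which has a positive power in $K^0$.

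Let $p_i$ be the characteristic polynomial of $\tau_i(t_i)$, and put
$$
\alpha=p_1(t_1)\cdots p_m(t_m)\in\C[G].
$$
The factors commute, and the $i$th factor annihilates $P_{H_i,\tau_i}V_\f$. By Lemma~\ref{lem:dich}, $\pi_\f(\alpha)W_\f=0$ for $\f\in\Theta$. For $\f\notin\Theta$ we have $\widehat\mu_f(\f)=0$. So $S_f(\alpha\mu)=\emptyset$ by \eqref{eq:equiv}.

It remains to check that $\alpha\mu\ne0$. Let $A$ be the abelian group generated by the $t_i$, and put $\Omega=(AN/K)\times L$. Suppose that $t_i^nacK=acK$ with $n\ge1$, $a\in A$ and $c\in N$. Then $t_i^n\in cKc^{-1}$, so a further power of $t_i$ lies in $cK^0c^{-1}=K^0$, which is impossible. Thus $t_i$ has only infinite orbits on $\Omega$, and $\M(\Omega)$ is a free module over the Laurent polynomials in $t_i$. Each $p_i(t_i)$ is therefore injective on $\M(\Omega)$. Hence $\alpha\mu\ne0$, and $f$ is not strictly positive definite.
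\hfill$\square$

\medskip
{\it Proof of Theorem~\ref{thm:B}.} Testing $f$ on product measures gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), apply Theorem~\ref{thm:A}, with trivial second group, to $f_\sigma$ and $\mu_\psi$, and use \eqref{eq:mupsi}.

Assume (iii), and let $\mu=\sum c_j\delta_{(x_jK,u_j)}\in\M(N/K\times L)$ be non-zero. Its restriction to some slice $N/K\times\{u\}$ is non-zero, and so has a non-zero transform for the pair $(N,K)$. Hence there are $\psi\in Z_N$ and $w\in V_\psi$ such that
$$
\sigma:=\sum_jc_j\ip{\pi_\psi(x_j)v_\psi}{w}\,\delta_{u_j}\ne0 .
$$
If $\f|_N=\psi$, identify $W_\f$ with $V_\psi$. The map $\ip{\cdot}{w}\otimes1$ sends $\widehat\mu_f(\f)$ to a vector of squared norm $B(\f)[\sigma]$. So $S_f(\mu)$ contains the set in (iii), and (i) follows from Theorem~\ref{thm:A}.

Now let $N/K$ be infinite, so that $T$ is non-trivial and $N^0\in\HH$. As in the counterexamples of Guella \cite{Gu}, we use an aperiodic symmetry. Let $t$ generate a dense subgroup of $T$, choose summable numbers $b(\f)>0$, and define $f\in\PP_K^\sharp(G,\Z)$ by
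$$
\beta_\f(n)=\sqrt{b(\f)}\,\pi_\f(t)^nv_\f\in W_\f,\qquad B(\f)(n)=\ip{\beta_\f(n)}{\beta_\f(0)}.
$$
For $0\neq\sigma\in\M(\Z)$ put $p(z)=\sum\sigma(\{n\})z^n$. If $B(\f)[\sigma]=0$, then every weight $\gamma\in\widehat T$ occurring in $v_\f$ satisfies $p(\gamma(t))=0$. Only finitely many $\gamma$ do so, and hence these $\f$ lie in finitely many sets $Z(N^0,\gamma)$. The function $\sum b(\f)\f$ is strictly positive definite, because all its coefficients are positive. By Theorem~\ref{thm:A} the same is true of $f_\sigma$, whose coefficients vanish only on a thin set. This proves (ii).

Let $t_1,\dots,t_r\in T$ be the conjugates of $t$ under $N$. Any two weights $\gamma,\gamma'$ of $W_\f$ are conjugate, so $\gamma'(t)=\gamma(t_i)$ for some $i$. Therefore
$$
\prod_{i=1}^r\big(\pi_\f(t_i)\otimes1-1\otimes\pi_\f(t)\big)=0\quad\text{on }W_\f\otimes W_\f .
$$
Let $T\times\Z$ act on $N/K\times\Z$, and let $\mu$ be the image of $\delta_{(K,0)}$ under the element $\prod_i\big((t_i,0)-(e,1)\big)$ of its group algebra. Then $S_f(\mu)=\emptyset$. But $\mu$ has mass $(-1)^r$ at $(K,r)$, so (i) fails.
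\hfill$\square$

\medskip
For Theorem~\ref{thm:C} we need the following consequence of \cite[Theorem 1.1]{ESS}.

\begin{thm}\label{thm:unit}
Let $a_1,\dots,a_n\in\C^*$ and let $\Gamma$ be a finitely generated subgroup of $(\C^*)^n$. Then $a_1z_1+\dots+a_nz_n=1$ has only finitely many solutions $z\in\Gamma$ for which no non-empty subsum on the left vanishes.
\end{thm}

\begin{lemma}\label{lem:SML}
For every non-zero $\mu\in\M(N/K)$ there are a subgroup $F\supset K$ with $F/K$ finite and a function $\psi\in Z_F$ such that
$$
\{\f\in Z\mid\f|_F=\psi,\ \widehat\mu(\f)=0\}
$$
is thin.
\end{lemma}

\begin{proof}
A bar denotes the quotient by $K^0$. Thus $\overline N$ has identity component $T$, and $\overline K$ is finite. Let $T_{\rm tor}$ be the torsion subgroup of $T$. The group $\overline N/T_{\rm tor}$ is an extension of a finite group by the rational vector space $T/T_{\rm tor}$. The first and second cohomology of a finite group with such coefficients vanish \cite[Chapters III--IV]{Br}. Hence the extension splits, and a complement can be chosen to contain the image of $\overline K$. The preimage $D\subset\overline N$ of this complement satisfies
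$$
\overline K\subset D,\qquad\overline N=TD,\qquad T\cap D=T_{\rm tor}.
$$
Since $T_{\rm tor}$ has finite index in $D$, every finitely generated subgroup of $D$ is finite.

We can therefore write $\mu=\sum_{t\in R}t\mu_t$, where $R\subset T$ is a finite set of elements that are distinct modulo $T_{\rm tor}$, and the $\mu_t$ are non-zero measures on $F/K$ for a single group $F\supset K$ with $\overline F\subset D$ finite. Fix $t_0\in R$ and choose $\psi\in Z_F$ with $\widehat{\mu_{t_0}}(\psi)\ne0$.

Let $\f|_F=\psi$ and $\widehat\mu(\f)=0$. Put $w_t=\widehat{\mu_t}(\f)\in W_\f$, so that $w_{t_0}\ne0$. For $\gamma\in\widehat T$ let $P_\gamma$ be the projection onto the corresponding weight space of $W_\f$, and choose $\gamma$ with $P_\gamma w_{t_0}\ne0$. Pairing $P_\gamma\widehat\mu(\f)=0$ with $w_{t_0}$ gives
\begin{equation}\label{eq:unit}
\sum_{t\in R}a_t\gamma(t)=0,\qquad a_t=\ip{P_\gamma w_t}{w_{t_0}},\quad a_{t_0}>0 .
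\end{equation}

We claim that the vector $(a_t)_{t\in R}$ takes only finitely many values as $\f$ and $\gamma$ vary. The projection of $W_\f$ onto $\C v_\f$ is the average of $\pi_\f$ over $\overline K$. So each $a_t$ is a linear combination, with coefficients depending only on $\mu$, of the numbers
$$
\ip{P_\gamma\pi_\f(h)v_\f}{\pi_\f(h')v_\f}=\frac1{|\overline K|}\sum_{k\in\overline K}\tr_{W_\f}\big(P_\gamma\pi_\f(hkh'^{-1})\big),\qquad h,h'\in\overline F .
$$
Such a trace is zero if $hkh'^{-1}$ moves $\gamma$. Otherwise it is a sum of at most $[N:N^0]$ roots of unity of order dividing $|\overline F|$. This proves the claim.

Among the non-zero terms of \eqref{eq:unit} choose a minimal non-empty vanishing subsum. It has at least two terms. Divide by one of them and apply Theorem~\ref{thm:unit}, noting that $\widehat T$ is finitely generated. By the claim, only finitely many unit equations arise in this way. We conclude that $\gamma(s)=z$ for one of finitely many pairs $(s,z)$, independent of $\f$, where $s=t^{-1}t'$ for distinct $t,t'\in R$.

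Such an $s$ has infinite order, so the closed group that it generates contains a non-trivial torus. The preimage $H$ of this torus in $N$ belongs to $\HH$. The value $\gamma(s)=z$ determines $\gamma$ on the torus, and hence determines a character $\tau$ of $H$. Since $P_\gamma W_\f\ne0$, we have $\f\in\Theta(H,\tau)$. Only finitely many pairs $(H,\tau)$ occur, so Lemma~\ref{lem:dich} completes the proof.
\end{proof}

{\it Proof of Theorem~\ref{thm:C}.} Here $S_f(\mu)=\{\f\mid b(\f)>0,\ \widehat\mu(\f)\ne0\}$. Necessity follows from Theorem~\ref{thm:A} and \eqref{eq:mupsi}. For sufficiency, let $0\ne\mu\in\M(N/K)$ and take $F,\psi$ from Lemma~\ref{lem:SML}. Then
$$
\{\f\mid\f|_F=\psi,\ b(\f)>0\}\subset S_f(\mu)\cup\{\f\mid\f|_F=\psi,\ \widehat\mu(\f)=0\}.
$$
The set on the left is not thin, while the last set is thin. So $S_f(\mu)$ is not thin, and Theorem~\ref{thm:A} applies.
\hfill$\square$

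\section{Symmetric spaces of compact type}

Let $G$ be connected and semisimple, and let $(\g,\kk)$ be a direct sum of irreducible symmetric pairs $(\g_i,\kk_i)$, $i=1,\dots,s$. Thus $\g_i=\kk_i\oplus\p_i$, $[\p_i,\p_i]=\kk_i$, and $\kk_i$ acts irreducibly and non-trivially on $\p_i$. Every symmetric space of compact type arises in this way, and $(G,K)$ is a Gelfand pair \cite{W}. We label the spherical functions $\f_\la$ by the highest weights $\la=(\la_1,\dots,\la_s)$ of their representations.

No non-zero vector of $\bigoplus\p_i$ is fixed by $\kk$, so $N/K$ is finite. By Corollary~\ref{cor:torus} it is an abelian group, and $Z_N$ is its character group.

The $\p_i$ are pairwise inequivalent $\kk$-modules. So the Lie algebra of any $H\in\HH$ contains some $\p_i$, and $H$ contains the normal subgroup $G_i$ with Lie algebra $\g_i$. It follows that $\la_i$ is constant on $Z(H,\tau)$. Conversely, the restriction of $\f_\la$ to $K^0G_i\in\HH$ depends only on $\la_i$. A set of weights is therefore thin if and only if $\min_i|\la_i|$ is bounded on it. Theorem~\ref{thm:B} takes the following form.

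\begin{thm}\label{thm:symm}
A function $f\in\PP_K^\sharp(G,L)$ is strictly positive definite if and only if, for every character $\psi$ of $N/K$ and every non-zero $\sigma\in\M(L)$, the quantity $\min_i|\la_i|$ is unbounded on
$$
\{\la\mid\f_\la|_N=\psi,\ B(\f_\la)[\sigma]>0\}.
$$
For an irreducible space the condition is that all these sets are infinite.
\end{thm}

Consider the Grassmannian of $k$-planes in $\C^n$, with $G=SU(n)$ and $K=S(U(k)\times U(n-k))$. The group $N$ permutes the two inequivalent $K$-submodules of $\C^n$. If $n\neq2k$, then $N=K$, and $f$ is strictly positive definite if and only if no $f_\sigma$, $\sigma\ne0$, is a finite sum of spherical functions. If $n=2k$, then $N/K$ is generated by passage to the orthogonal complement. Each $f_\sigma$ must then contain infinitely many even and infinitely many odd terms with respect to this involution.

A compact connected group $U$ is the homogeneous space of the pair $(U\times U,\operatorname{diag}U)$. The spherical functions are the normalized characters, and $N/K$ is the centre of $U$.

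\begin{cor}
Let $U$ be a compact connected Lie group with simple Lie algebra. A series of irreducible characters $\sum a_\la\chi_\la$, with $a_\la\ge0$ and $\sum a_\la\chi_\la(e)<\infty$, is strictly positive definite on $U$ if and only if every character of the centre of $U$ is the central character of infinitely many $\la$ with $a_\la>0$.
\end{cor}

\section{Spheres and unitary groups}

For $(O(d+1),O(d))$ with $d\ge2$ we have $\HH=\{SO(d+1)\}$, and $N/K$ consists of two antipodal points. The thin sets are the finite sets, and the restriction to $N$ records the parity of the degree. Theorem~\ref{thm:B} thus recovers the results of \cite{CMS} and \cite{GM}.

For $(U(q),U(q-1))$ with $q\ge2$ we have $N=U(1)\times U(q-1)$ and $\HH=\{N,U(q)\}$. The disc polynomial with index $(m,n)$ restricts to the character $z^{m-n}$ of $N/K=\T$. A set is therefore thin if and only if $m-n$ is bounded on it. The groups $F$ correspond to the finite subgroups of $\T$. Theorem~\ref{thm:C} says that $\{m-n\mid b(m,n)>0\}$ must meet every arithmetic progression in $\Z$ infinitely often, or equivalently at least once. This is the result of \cite{GM2}.

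The unitary group combines a circle with a factor of higher rank. For the pair $(U(n)\times U(n),\operatorname{diag}U(n))$, $n\ge2$, the members of $\HH$ are the groups $K(M\times\{e\})$, where $M$ is the centre $\T$, $SU(n)$ or $U(n)$. The characters are indexed by integers $\la_1\ge\dots\ge\la_n$. The thin sets are those covered by finitely many sets of the forms $\{\sum_j\la_j=k\}$ and $\{\la_1-\la_n\le k\}$. The groups $F$ again correspond to the finite subgroups of $\T$. Every arithmetic progression contains a smaller one that avoids a given finite set, so Theorem~\ref{thm:C} gives the following.

\begin{thm}
Let $a_\la\ge0$ and $\sum a_\la\chi_\la(e)<\infty$. Then $\sum a_\la\chi_\la$ is strictly positive definite on $U(n)$, $n\ge2$, if and only if $\la_1-\la_n$ is unbounded on
$$
\{\la\mid a_\la>0,\ \la_1+\dots+\la_n\equiv k\ (\operatorname{mod} r)\}
$$
for all integers $k$ and $r\ge1$.
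\end{thm}

\section{Extensions to kernels and to non-compact pairs}

Following \cite{GM}, Section 8 of \cite{BPP} extends \eqref{eq:exp} to coefficients that are positive definite kernels on an arbitrary set $X$. Our proofs use the group $L$ only through the maps $\beta_\f$, which exist for any positive definite kernel. Theorem~\ref{thm:A} and the equivalences in Theorem~\ref{thm:B} therefore hold with $X$ in place of $L$. A finite set $X$ gives the case of matrix valued kernels.

For non-compact $G$, Berg \cite{B} characterized the integrable positive definite functions on a product of two Gelfand pairs, and he gave a sufficient condition for membership of $\PP_K^\sharp(G,L)$. The polarization argument of \cite{GM} yields a necessary and sufficient condition without these restrictions. Now $Z$ denotes the locally compact space of positive definite spherical functions.

\begin{thm}\label{thm:noncompact}
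Let $(G,K)$ be any Gelfand pair and let $L$ be a locally compact group. Then $f\in\PP_K^\sharp(G,L)$ if and only if
\begin{equation}\label{eq:int}
f(x,u)=\int_Z\f(x)\,d\nu_u(\f),\qquad x\in G,\ u\in L,
\end{equation}
where the $\nu_u$ are finite complex Radon measures on $Z$ such that $u\mapsto\nu_u(E)$ belongs to $\PP(L)$ for every Borel set $E$. The measures are unique and depend continuously on $u$ in total variation.
\end{thm}

\begin{proof}
By the Bochner--Godement theorem \cite[Theorem 2.1]{BPP}, the map $\nu\mapsto\int_Z\f\,d\nu(\f)$ is a bijection from the positive finite Radon measures onto the continuous bi-invariant positive definite functions on $G$. It is also injective on complex measures. Indeed, real measures give hermitian functions, so real and imaginary parts can be separated, and the Jordan decomposition applies to each.

Let $f\in\PP_K^\sharp(G,L)$. Each function $f_\sigma(x)=\sum\overline{c_j}c_kf(x,u_j^{-1}u_k)$ is positive definite, and
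$$
f(\cdot,u)=\frac14\sum_{c^4=1}\overline c\,f_{\delta_{e_L}+c\delta_u}.
$$
So \eqref{eq:int} holds for unique measures $\nu_u$. By uniqueness, $\sum\overline{c_j}c_k\nu_{u_j^{-1}u_k}$ is the positive measure representing $f_\sigma$. Hence each function $u\mapsto\nu_u(E)$ is positive definite, and it satisfies
$$
|\nu_u(E)-\nu_w(E)|^2\le2\nu_{e_L}(E)\operatorname{Re}\big(\nu_{e_L}(E)-\nu_{u^{-1}w}(E)\big).
$$
Taking square roots, summing over a finite partition of $Z$ and using the Cauchy--Schwarz inequality, we get
$$
\|\nu_u-\nu_w\|^2\le2\nu_{e_L}(Z)\operatorname{Re}\big(\nu_{e_L}(Z)-\nu_{u^{-1}w}(Z)\big).
$$
Since $\nu_u(Z)=f(e_G,u)$, the map $u\mapsto\nu_u$ is continuous in total variation.

Conversely, for a family as in the statement the same estimate shows that \eqref{eq:int} defines a continuous function, which is clearly bi-invariant. Given finitely many points $(x_j,u_j)$, approximate the bounded functions $\f\mapsto\f(x_j^{-1}x_k)$ uniformly by their values at points $\f_l$ of the cells $E_l$ of a finite Borel partition. The matrix $[f(x_j^{-1}x_k,u_j^{-1}u_k)]$ is then a limit of matrices
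$$
\sum_l\big[\f_l(x_j^{-1}x_k)\,\nu_{u_j^{-1}u_k}(E_l)\big],
$$
which are positive semidefinite by Schur's product theorem.
\end{proof}

For compact $G$ the space $Z$ is discrete, and $B(\f)(u)=\nu_u(\{\f\})$ gives back Theorem~\ref{thm:BPP}.

\begin{thebibliography}{99}

\bibitem{BM} V.~S.~Barbosa and V.~A.~Menegatto, Strictly positive definite kernels on compact two-point homogeneous spaces, Math. Inequal. Appl. {\bf 19} (2016), 743--756.

\bibitem{BM2} V.~S.~Barbosa and V.~A.~Menegatto, Strict positive definiteness on a product of compact two-point homogeneous spaces, arXiv:1605.07071.

\bibitem{B} C.~Berg, A unified view of space-time covariance functions through Gelfand pairs, arXiv:2004.12842.

\bibitem{BPP} C.~Berg, A.~P.~Peron and E.~Porcu, Orthogonal expansions related to compact Gelfand pairs, Expo. Math. {\bf 36} (2018), 259--277; arXiv:1612.03718.

\bibitem{BP} C.~Berg and E.~Porcu, From Schoenberg coefficients to Schoenberg functions, Constr. Approx. {\bf 45} (2017), 217--241.

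\bibitem{BGM} R.~N.~Bonfim, J.~C.~Guella and V.~A.~Menegatto, Strictly positive definite functions on compact two-point homogeneous spaces: the product alternative, SIGMA {\bf 14} (2018), 112.

\bibitem{Br} K.~S.~Brown, Cohomology of Groups. Springer, 1982.

\bibitem{CMP} M.~H.~Castro, E.~Massa and A.~P.~Peron, Characterization of strict positive definiteness on products of complex spheres, arXiv:1803.06264.

\bibitem{CMS} D.~Chen, V.~A.~Menegatto and X.~Sun, A necessary and sufficient condition for strictly positive definite functions on spheres, Proc. Amer. Math. Soc. {\bf 131} (2003), 2733--2740.

\bibitem{vD} G.~van Dijk, Introduction to Harmonic Analysis and Generalized Gelfand Pairs. De Gruyter, 2009.

\bibitem{EF} J.~Emonds and H.~F\"uhr, Strictly positive definite functions on compact abelian groups, arXiv:1002.3017.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, Linear equations in variables which lie in a multiplicative group, Ann. of Math. {\bf 155} (2002), 807--836.

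\bibitem{Gu} J.~C.~Guella, Positive definite matrix-valued kernels and their scalar valued projections: counterexamples, arXiv:2211.17137.

\bibitem{GM} J.~C.~Guella and V.~A.~Menegatto, Schoenberg's theorem for positive definite functions on products: a unifying framework, J. Fourier Anal. Appl. {\bf 25} (2019), 1424--1446.

\bibitem{GM2} J.~C.~Guella and V.~A.~Menegatto, Unitarily invariant strictly positive definite kernels on spheres, Positivity {\bf 22} (2018), 91--103.

\bibitem{GMP} J.~C.~Guella, V.~A.~Menegatto and A.~P.~Peron, Strictly positive definite kernels on a product of circles, Positivity {\bf 21} (2017), 329--342.

\bibitem{GS} V.~Guillemin and S.~Sternberg, Multiplicity-free spaces, J. Differential Geom. {\bf 19} (1984), 31--56.

\bibitem{MOP} V.~A.~Menegatto, C.~P.~Oliveira and A.~P.~Peron, Strictly positive definite kernels on subsets of the complex plane, Comput. Math. Appl. {\bf 51} (2006), 1233--1250.

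\bibitem{P} A.~Pinkus, Strictly Hermitian positive definite functions, J. Anal. Math. {\bf 94} (2004), 293--318.

\bibitem{R} D.~L.~Ragozin, Zonal measure algebras on isotropy irreducible homogeneous spaces, J. Funct. Anal. {\bf 17} (1974), 355--376.

\bibitem{SDSM} S.~Said, N.~Da Costa, F.~Steinert and C.~Mostajeran, Universality of kernels on Riemannian symmetric spaces, arXiv:2608.00010.

\bibitem{S} I.~J.~Schoenberg, Positive definite functions on spheres, Duke Math. J. {\bf 9} (1942), 96--108.

\bibitem{V} E.~B.~Vinberg, Commutative homogeneous spaces and co-isotropic symplectic actions, Russian Math. Surveys {\bf 56} (2001), 1--60.

\bibitem{W} J.~A.~Wolf, Harmonic Analysis on Commutative Spaces. American Mathematical Society, 2007.

\end{thebibliography}
\end{document}
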